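\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{scheme}{Marking Scheme}[section]
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\FC}{\textsc{$\cF$-Contraction}}
\newcommand{\WFC}{\textsc{Weighted $\cF$-Contraction}}

\title{A Dichotomy for Approximating Edge Contraction\\ to Classes of Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cliques, forests, split graphs and interval graphs each consist of the chordal graphs that exclude a finite set $\cH$ of induced minors. Gunda, Jain, Lokshtanov, Saurabh and Tale showed that contraction to cliques, to split graphs and to chordal graphs behave very differently under parameterized approximation. We classify the edge-weighted contraction problem for \emph{every} finite $\cH$. The parameter is the budget $k$.
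\begin{itemize}
\item If $\cH$ contains a split graph, the problem has a $k^{O(1)}$-\FPT-approximation algorithm.
\item Otherwise it has a $(k^{O(1)}\log n)$-\FPT-approximation algorithm. Unless $\FPT=\textsf{W[1]}$, no \FPT\ algorithm achieves ratio $g(k)(\log n)^{1-\epsilon}$ for a computable function $g$ and a constant $\epsilon>0$.
\item For unit costs, both algorithms run in polynomial time. In particular, \textsc{Interval Contraction} has a polynomial-time $\OPT^{O(1)}$-approximation. The dichotomy holds for unit costs whenever the graphs in $\cH$ have minimum degree at least three.
\end{itemize}
\end{abstract}

\section{Introduction}

A graph modification problem asks how few operations are needed to bring a graph into a target class. For deleting vertices and for editing edges, general theorems settle many cases at once. For example, these problems are fixed-parameter tractable (\FPT) for every class with finitely many forbidden induced subgraphs~\cite{Cai96}. That theorem fails for edge contraction~\cite{CG13,LMS13}, and contraction to dense classes has mostly been studied one class at a time. We consider the following problem, where $G/F$ is obtained from $G$ by contracting the edges in $F$.

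\medskip\noindent
\fbox{\parbox{0.97\textwidth}{\WFC\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} A graph $G$ with positive integer edge costs, and an integer $k$.\\
\textbf{Question:} Is there a set $F\subseteq E(G)$ of cost at most $k$ with $G/F\in\cF$?}}
\medskip

\noindent The case of unit costs is \FC. A \emph{$\rho$-\FPT-approximation algorithm} runs in \FPT\ time and, on every yes-instance, finds a set $F$ of cost at most $\rho k$ with $G/F\in\cF$.

Gunda et al.~\cite{GJLST20} studied three chordal targets with unit costs and found three behaviors. \textsc{Clique Contraction} has an approximate kernelization scheme. \textsc{Split Contraction} is \textsf{W[1]}-hard~\cite{ALSZ17}, but has a $(2+\epsilon)$-\FPT-approximation. \textsc{Chordal Contraction} has no $g(k)$-\FPT-approximation unless $\FPT=\textsf{W[1]}$. This raises the question of which property of a chordal target class makes its contraction problem approximable.

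All three classes are closed under vertex deletion and edge contraction, that is, under \emph{induced minors}. For a finite set $\cH$ of graphs, let $\Ch(\cH)$ be the class of chordal graphs that have no member of $\cH$ as an induced minor. The three classes are $\Ch(\{2K_1\})$, $\Ch(\{2K_2\})$ and $\Ch(\emptyset)$. Forests, block graphs, threshold graphs and trivially perfect graphs also have this form. So do interval graphs: each of the two infinite families of chordal obstructions in~\cite{LB62} contracts to its smallest member, the net or the $3$-sun, and both of these are split graphs.

\paragraph{Our Results and Methods.}
We answer the question for all these classes at once. Hidden constants, including those in exponents, depend on $\cH$.

\begin{theorem}\label{thm:main}
Let $\cH$ be a finite set of graphs and let $\cF=\Ch(\cH)$.
\begin{enumerate}[label=(\roman*)]
\item If $\cH$ contains a split graph, then \WFC\ has a $k^{O(1)}$-\FPT-approximation algorithm.
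\item Otherwise it has a $(k^{O(1)}\log n)$-\FPT-approximation algorithm. Unless $\FPT=\textsf{W[1]}$, it has no $g(k)(\log n)^{1-\epsilon}$-\FPT-approximation algorithm for any computable $g$ and any $\epsilon>0$.
\end{enumerate}
\end{theorem}

Thus, assuming $\FPT\neq\textsf{W[1]}$, a ratio depending only on $k$ is achievable exactly when $\cF$ does not contain all split graphs. In case (ii) the best ratio achievable in \FPT\ time is $(\log n)^{1\pm o(1)}$. Indeed, if the factor $k^{O(1)}$ exceeds $\log\log n$, then exhaustive search takes \FPT\ time.

\paragraph{Overview of the proof of Theorem~\ref{thm:main}.}
The lower bound is a short reduction from \textsc{Set Cover}, and the work is in the algorithm. There are three difficulties. Obstructions can be arbitrarily large. A contraction can destroy an obstruction by creating an adjacency from outside. Finally, because of the costs, we cannot simply merge all the vertices that look relevant.

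We keep a probability measure $\mu$ on the edges and compute from it a small set $F_0$ with the following property. From any obstruction in $G/F_0$ we can find an edge set of measure at most $1/(2k)$ that meets every solution of cost at most $k$. We double the weights of these edges and start again. After $O(k\log n)$ rounds, $F_0$ leaves no obstruction.

To build $F_0$, we cut a clique tree into cells of small measure. An obstruction branches in only $O(1)$ cells. It crosses every other cell along a single path of the tree, and there it only has to provide disjoint transversals of a sequence of cliques. Large cliques survive any $k$ contractions. For the small cliques, we determine in advance which ways of crossing a cell can be destroyed by $k$ contractions, and we destroy all of them. New adjacencies are controlled by $\epsilon$-nets. This is the only step that uses the excluded split graph.

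\medskip
Our second result concerns the unweighted problem. Here $\OPT$ is the minimum number of contractions.

\begin{theorem}\label{thm:unit}
Let $\cH$ be a finite set of graphs and let $\cF=\Ch(\cH)$.
\begin{enumerate}[label=(\roman*)]
\item There are a constant $c$ and a polynomial-time algorithm for \FC\ that finds a solution with $O(\OPT^c\log n)$ edges whenever a solution exists. If $\cH$ contains a split graph, the bound is $O(\OPT^c)$.
\item Suppose that there is no $H\in\cH$ whose vertices of degree at least three induce a split graph. Then the lower bound of Theorem~\ref{thm:main}(ii) holds for \FC.
\end{enumerate}
\end{theorem}

If all graphs in $\cH$ have minimum degree at least three, the two parts give the same dichotomy for unit costs. Some hypothesis is needed, as \textsc{Split Contraction} shows. We do not classify the unit-cost problems that fall between the two parts.

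\paragraph{Overview of the proof of Theorem~\ref{thm:unit}.}
Only one subroutine of our algorithm takes superpolynomial time. With unit costs we can contract a small clique outright, and this replaces the subroutine. Part (ii) uses a simplified form of the reduction of Lokshtanov, Misra and Saurabh~\cite{LMS13}, which was also used in~\cite{GJLST20}.

\paragraph{Related Work.}
The closest work is~\cite{GJLST20}. Heggernes et al.~\cite{HHLLP14} gave \FPT\ algorithms for contraction to paths and trees, and asked about interval graphs. We know of no published approximation for \textsc{Interval Contraction} whose ratio depends only on $\OPT$. General algorithms are known for minor-closed targets~\cite{MST25}. Chakraborty and Sandeep~\cite{CS23} classified the \textsf{NP}-hardness of contraction to $H$-free graphs. Golovach, Morelle and Paulusma~\cite{GMP26} studied vertex identification for several chordal classes.

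Several of our tools are standard. Iterative reweighting with $\epsilon$-nets comes from~\cite{Cla95,BG95}, and ball growing is used as in~\cite{GVY96}. Marking a tree and closing under lowest common ancestors is used as in~\cite{FLMS12}. The bound on VC-dimension in Lemma~\ref{lem:net} is a special case of a theorem of Bousquet et al.~\cite{BLLPT15}. The hardness of \textsc{Set Cover} that we use is due to Guruswami and Ren~\cite{GR26}; see also the independent work~\cite{LZ26}.

\paragraph{Guide to the paper.}
Section~\ref{sec:prelim} collects notation and known results. Section~\ref{sec:alg} gives the algorithm, and its core is Lemma~\ref{lem:persist}. Section~\ref{sec:hard} proves the lower bounds and can be read independently. Section~\ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prelim}

Fix $\cH$ and $\cF=\Ch(\cH)$. Let $h\ge4$ be an upper bound on the number of vertices of the graphs in $\cH$. We write $k^{O(1)}$ for $O(k^c)$ with $c$ constant. Put $\Lambda=1$ if $\cH$ contains a split graph, and $\Lambda=\log n$ otherwise, where $n=|V(G)|$.

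\subsection{Graph Theoretic Definitions and Notations}

Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{hole} is an induced cycle of length at least four. A \emph{model} of $H$ is a family $(B_i)_{i\in V(H)}$ of pairwise disjoint, nonempty, connected vertex sets such that $B_i$ and $B_j$ are adjacent exactly when $ij\in E(H)$. A graph has $H$ as an induced minor if and only if it has a model of $H$. Induced minors of chordal graphs are chordal, and those of split graphs are split. Hence $\cF$ contains all split graphs if and only if $\cH$ contains none.

A \emph{range} is a set $N[x]\cap N[y]$, where $x,y\in V(G)$ need not be distinct.

Suppose that $G-S$ is chordal. Take a clique tree of $G-S$~\cite{Gav74} and subdivide every edge. The new \emph{separator node} on an edge has as its bag the intersection of the two maximal cliques at the ends. Call the resulting tree $T$ and its bags $\beta(t)$. For $Q\subseteq V(G)\setminus S$, let $T_Q$ be the set of nodes whose bags meet $Q$, and write $T_v$ for $T_{\{v\}}$. We use the following facts.
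\begin{enumerate}[label=(T\arabic*)]
\item If $Q$ is connected, then $T_Q$ is a subtree. Two connected sets $Q,Q'$ are anticomplete if and only if $T_Q\cap T_{Q'}=\emptyset$.
\item Bags are cliques, and the bags of adjacent nodes are comparable under inclusion.
\item If $Q,Q'$ are connected and anticomplete, then some separator node outside $T_Q\cup T_{Q'}$ separates $T_Q$ from $T_{Q'}$.
\item The bag of a separator node equals $\Delta\setminus S$ for some range $\Delta$.
\end{enumerate}
For (T3), note that if $T_Q$ contains a separator node, then it contains both neighbors of that node. For (T4), let $K,K'$ be the two maximal cliques, and take $x\in K\setminus K'$ and $y\in K'\setminus K$.

Intersection graphs of subtrees of a tree are chordal. So (T1) also gives:
\begin{enumerate}[label=(T\arabic*),resume]
\item A chordal graph has no connected sets $Q_1,\dots,Q_4$ whose anticomplete pairs are exactly $\{Q_1,Q_3\}$ and $\{Q_2,Q_4\}$.
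\end{enumerate}
We regard a tree with one node as having one leaf.

\begin{lemma}\label{lem:thin}
Let $R$ be a subtree of $T$ with at most $h$ leaves. Consider a family of subtrees of $T$, each containing a node of $R$ that lies in no other member. Then every node of $T$ lies in at most $h$ members.
\end{lemma}
\begin{proof}
Let $t'$ be the node of $R$ closest to a given node $t$. Every member containing $t$ contains $t'$. The tree $R$ is the union of at most $h$ paths starting at $t'$. For each path, choose a member containing $t$ that extends farthest along it. Any other member containing $t$ would have no node of $R$ to itself.
\end{proof}

\begin{proposition}[\cite{KK20}]\label{prop:holes}
Given $G$ and $q$, one can find in polynomial time either $q+1$ vertex-disjoint holes or a set $S$ of $q^{O(1)}$ vertices such that $G-S$ is chordal.
\end{proposition}

\begin{proposition}[\cite{BGHHKP14}]\label{prop:detect}
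For fixed $H$, one can decide in polynomial time whether a chordal graph has $H$ as an induced minor.
\end{proposition}

A model can then be found by deleting vertices and contracting edges for as long as the answer remains positive.

\subsection{Graph Contraction}

For $F\subseteq E(G)$, the \emph{$F$-witness sets} are the vertex sets of the components of $(V(G),F)$. We identify them with the vertices of $G/F$. We write $[v]_F$ for the witness set containing $v$, and $[B]_F=\bigcup_{v\in B}[v]_F$. A set $B$ is \emph{$F$-closed} if $B=[B]_F$. Thus $G/F$ has $H$ as an induced minor if and only if $G$ has a model of $H$ consisting of $F$-closed sets. The set of endpoints of $F$ is denoted by $V(F)$.

An \emph{instance} is a triple $(G,A,k)$, where $k\ge1$ and $A\subseteq E(G)$ is a set of allowed edges. A \emph{solution} is a set $F\subseteq A$ with $G/F\in\cF$. It is \emph{small} if $|F|\le k$. Since $\cF$ is closed under induced minors, we have the following.

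\begin{observation}\label{obs:mono}
Let $F^*$ be a small solution. Then $G-V(F^*)\in\cF$. For every $F\subseteq A$, the instance $(G/F,A',k)$ also has a small solution, where $A'$ consists of the images of the edges of $A$.
\end{observation}

\subsection{Nets}

\begin{proposition}[\cite{HW87,BCM99,BG95}]\label{prop:net}
Fix $d$. Given a set system of VC-dimension at most $d$, nonnegative weights on its elements, and $\epsilon\in(0,1)$, one can find $O(\epsilon^{-1}\log(2/\epsilon))$ elements that meet every set carrying at least an $\epsilon$ fraction of the total weight. The algorithm is deterministic and runs in time polynomial in the input size and $1/\epsilon$.
\end{proposition}

\begin{lemma}\label{lem:net}
We are given an instance, nonnegative vertex weights of total at most $2$, a set $P\subseteq V(G)$, and $\eta\in(0,1)$. In time polynomial in the input size and $1/\eta$, we can either conclude that there is no small solution, or find $(k/\eta)^{O(1)}\Lambda$ vertices of $P$ that meet $P\cap\Delta$ for every range $\Delta$ such that $P\cap\Delta$ has weight at least $\eta$.
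\end{lemma}
\begin{proof}
There are at most $n^2$ ranges. By averaging, some vertex meets an $\eta/2$ fraction of the sets that remain to be met. So the greedy algorithm needs $O(\eta^{-1}\log n)$ vertices.

Now suppose that $\cH$ contains a split graph $H_0$, with clique $K$ and independent set $I$. Take a maximal collection of vertex-disjoint induced copies of $C_4$ and $H_0$. If it has more than $2k$ members, there is no small solution by Observation~\ref{obs:mono}. Otherwise its vertex set $Y$ has size at most $2kh$.

We claim that the closed neighborhoods in $G-Y$ have VC-dimension bounded by a constant $d$. If not, Ramsey's theorem gives a shattered set $X$ of size $h+2$ that is a clique or an independent set.
\begin{itemize}
\item Suppose $X$ is a clique. Identify $K$ with a subset of $X$, and reserve a further vertex $y_u\in X$ for each $u\in I$. Choose $x_u$ with $N[x_u]\cap X=N_{H_0}(u)\cup\{y_u\}$. This is a proper subset of $X$, so $x_u\notin X$. The $x_u$ are pairwise nonadjacent, as otherwise $x_uy_uy_vx_v$ is an induced $C_4$.
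\item Suppose $X$ is independent. Identify $I$ with a subset of $X$, and reserve further vertices $p$, $q$ and $y_u$ for $u\in K$. Choose $x_u$ with $N[x_u]\cap X=(N_{H_0}(u)\cap I)\cup\{y_u,p,q\}$. Again $x_u\notin X$. The $x_u$ are pairwise adjacent, as otherwise $px_uqx_v$ is an induced $C_4$.
\end{itemize}
In both cases $G-Y$ contains an induced $H_0$, a contradiction.

Divide the ranges $N[x]\cap N[y]$ into $(|Y|+1)^2$ families, according to whether each of $x,y$ is a specified vertex of $Y$ or lies outside $Y$. By the Sauer--Shelah lemma, each family has at most $(m+1)^{2d}$ traces on any $m$ vertices outside $Y$. Hence each family has bounded VC-dimension on $P\setminus Y$. Return $P\cap Y$ together with the sets given by Proposition~\ref{prop:net} for these families, with $\epsilon=\eta/2$.
\end{proof}

\section{Approximation Algorithm for \WFC}\label{sec:alg}

We prove the following statement, from which all our upper bounds follow.

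\begin{theorem}\label{thm:alg}
Given an instance $(G,A,k)$, one can in \FPT\ time either find a solution with $k^{O(1)}\Lambda$ edges or conclude that there is no small solution. If $A=E(G)$, the algorithm runs in polynomial time.
\end{theorem}

If $k\ge|A|$, it suffices to test whether $A$ is a solution. So assume $k<|A|$.

Sections~\ref{sec:patterns} to~\ref{sec:persist} describe one round of the algorithm. A round is given a set $S$ of $k^{O(1)}$ vertices such that $G-S$ is chordal, the tree $T$ for $G-S$, and a probability measure $\mu$ on $A$. For a vertex $v$, let $\mu(v)$ be the measure of the set of allowed edges incident to $v$. We extend this additively to vertex sets, so that $\mu(V(G))=2$.

Put $\delta=1/(\gamma k)$, where $\gamma$ is a sufficiently large constant. The constants in bounds of the form $O(\delta)$ depend only on $h$, and not on $\gamma$. Put $r=2k+h^2$.

\subsection{Patterns}\label{sec:patterns}

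We first restate the existence of a model as a covering condition. A \emph{pattern} has at most $h$ \emph{colors}, taken from $\{1,\dots,h\}$. For each color $i$, it specifies a subtree $R_i$ of $T$ with at most $h$ leaves and a set $\Gamma_i$ of at most $h$ separator nodes, called \emph{fences}. Put
\[
D_i=S\cup\bigcup_{f\in\Gamma_i}\beta(f).
\]
A family $(B_i)$ of vertex sets is \emph{$F$-admissible} if the sets $[B_i]_F$ are pairwise disjoint and $[B_i]_F\cap D_i=\emptyset$ for all $i$. For $t\in R_i$, the family \emph{covers} $(i,t)$ if $B_i$ meets $\beta(t)$. An \emph{$F$-realization} is an $F$-admissible family that covers all these pairs.

\begin{observation}\label{obs:real}
If a pattern has an $F$-realization, then there are pairwise disjoint, connected, $F$-closed sets $B_i^*$ with $B_i^*\cap D_i=\emptyset$ and $R_i\subseteq T_{B_i^*}$.
\end{observation}
\begin{proof}
The sets $B_i\cap\beta(t)$ with $t\in R_i$ are nonempty cliques, and by (T2) those of adjacent nodes intersect. So their union is connected. Let $B_i^*$ be the $F$-closure of this union.
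\end{proof}

\subsection{Marking Schemes}\label{sec:mark}

\begin{scheme}\label{ms:tree}
Root $T$, and assign the weight $\mu(v)$ of each $v\notin S$ to the top node of $T_v$. While some node has weight more than $\delta$ in its remaining subtree, mark a deepest such node and remove its subtree from consideration. Then mark the root, and close the set of marked nodes under lowest common ancestors.
\end{scheme}

Let $M$ be the set of marked nodes, which we call \emph{marks}. Then $|M|=O(k)$. The components of $T-M$ are called \emph{cells}. Every cell is adjacent to at most two marks, and the vertices $v$ with $T_v$ contained in a given cell have total measure at most $\delta$.

If a cell is adjacent to two marks, the interior of the path between them is the \emph{link} of the cell. Each single mark is also called a link. There are $O(k)$ links.

For $Z\subseteq M$ with $|Z|\le2h^2$, put
\[
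\Omega_Z=S\cup\bigcup_{z\in Z}\beta(z).
\]
A node $t$ is \emph{narrow} for $Z$ if $|\beta(t)\setminus\Omega_Z|\le r$, and \emph{wide} otherwise. A \emph{frame} is a pair $(Z,L)$, where $L$ is a link containing at least one narrow node. If $t_1,\dots,t_m$ are the narrow nodes of $L$ in order, we write
\[
X_j=\beta(t_j)\setminus\Omega_Z,\qquad U=X_1\cup\dots\cup X_m,\qquad \partial=X_1\cup X_m,
\]
and $X_{m+1}=\emptyset$. There are $k^{O(1)}$ frames, and $|\partial|\le2r$.

\begin{observation}\label{obs:link}
Let $Q$ be a connected set disjoint from $\Omega_Z$. The indices $j$ with $Q\cap X_j\neq\emptyset$ are consecutive. If $Q$ meets $U$ but not $\partial$, then $L$ is the link of a cell and $T_Q$ is contained in that cell.
\end{observation}
\begin{proof}
The set $T_Q$ is a subtree, and $Q$ meets $X_j$ exactly when $t_j\in T_Q$. Every path from $t_j$ to a mark contains $t_1$ or $t_m$.
\end{proof}

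We now describe the ways in which a model can cross a link. A \emph{task} consists of a frame, a set $I\subseteq\{1,\dots,h\}$ and a map $\psi_0:\partial\to I\cup\{0\}$. An \emph{$F$-completion} of the task is an extension $\psi:U\to I\cup\{0\}$ of $\psi_0$ such that
\begin{itemize}
\item every color of $I$ appears on each of $X_1,\dots,X_m$;
\item $\psi$ is constant on the intersection of $U$ with each $F$-witness set; and
\item $\psi$ is zero on $U\cap[\Omega_Z]_F$.
\end{itemize}
Enlarging $F$ can only remove completions.

\begin{lemma}\label{lem:task}
Given a task and $F_0\subseteq A$, one can in \FPT\ time do one of the following:
\begin{enumerate}[label=(\alph*)]
\item find a set $F'\subseteq A$ of $k^{O(1)}$ edges such that the task has no $(F_0\cup F')$-completion;
\item conclude that the task has an $(F_0\cup F^*)$-completion for every $F^*\subseteq A$ with $|F^*|\le k$.
\end{enumerate}
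If $A=E(G)$, this takes polynomial time.
\end{lemma}
\begin{proof}
We consider two kinds of \emph{constraints}. The first is $\psi(u)=\psi(v)$, where $u,v\in X_j\cup X_{j+1}$ for some $j$. The second is $\psi(u)=0$, where $u\in U$. An edge set $F$ \emph{imposes} the first if $[u]_F=[v]_F$, and the second if $u\in[\Omega_Z]_F$. By Observation~\ref{obs:link}, the last two conditions on an $F$-completion say exactly that all constraints imposed by $F$ hold.

Say that $u$ is \emph{near} a vertex or a set if it is joined to it by a path of allowed edges, at most $k$ of which are outside $F_0$. A constraint is \emph{optional} if $u$ is near $v$, or near $\Omega_Z$, respectively. We search for at most $3k^2$ optional constraints such that no $F_0$-completion satisfies them all. If we find them, we let $F'$ consist of the edges outside $F_0$ on the corresponding paths. This gives (a), with $|F'|\le3k^3$.

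Otherwise (b) holds. To see this, let $|F^*|\le k$. All constraints imposed by $F_0\cup F^*$ are optional. Those not already imposed by $F_0$ involve only the at most $2k$ witness sets of $F_0$ that meet $V(F^*)$. An $F_0$-completion is constant on each of these sets. So it suffices to keep one such constraint for each set and one for each pair of sets. This leaves at most $2k+\binom{2k}{2}\le3k^2$ constraints, and some $F_0$-completion satisfies them.

The search is done by dynamic programming. Attach each constraint to one index $j$ such that its vertices lie in $X_j\cup X_{j+1}$. For a choice of optional constraints, let $\Sigma_j$ be the set of colorings of $X_j$ that extend to $X_1\cup\dots\cup X_j$ so that three conditions hold: the extension agrees with $\psi_0$, it uses all of $I$ on each of $X_1,\dots,X_j$, and it satisfies the $F_0$-imposed and chosen constraints of indices less than $j$. Each vertex lies in consecutive sets $X_j$. Therefore $\Sigma_{j+1}$ is determined by $\Sigma_j$ and the choices at index $j$. There are at most $2^{(h+1)^r}$ possible values of $\Sigma_j$, and for each we store the least number of chosen constraints that produces it. The constraints of index $m$ are handled in a final step.

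Now let $A=E(G)$. If $I=\emptyset$, then the zero map shows that (b) holds. If $|I|\ge2$, then a spanning tree of the clique $X_1$ gives (a), since it makes $X_1$ monochromatic.

Finally, let $I=\{i\}$ and put $\Omega'=\Omega_Z\cup\psi_0^{-1}(0)$. Call the sets $X_1,\dots,X_m$ and the singletons $\{u\}$ with $\psi_0(u)=i$ \emph{critical}. An $F$-completion exists if and only if no critical set is contained in $[\Omega']_F$, because we may give color $i$ to all of $U\setminus[\Omega']_F$. If all vertices of some critical set are near $\Omega'$, the edges outside $F_0$ on the at most $r$ corresponding paths give (a). Otherwise (b) holds.
\end{proof}

We next construct $F_0$, along with a vertex set $W$. Vertices enter $W$ by being \emph{installed}. This operation, described below, may also add edges to $F_0$. A task is \emph{simple}, for the current $F_0$, if $\psi_0$ is constant on each $F_0$-witness set and is nonzero on at most $2h^2$ of them.

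\begin{scheme}\label{ms:main}
Start with $F_0=W=\emptyset$. Install the vertices of $S$, the vertices $v$ with $\mu(v)\ge\delta$, and the vertices of $\partial$ for every frame. Then repeat the following for as long as possible. Choose a simple task that has not been discarded and for which Lemma~\ref{lem:task} returns a set $F'$. Add $F'$ to $F_0$, install the vertices of $V(F')$, and discard the task.
\end{scheme}

For a fixed frame, the partition of $\partial$ induced by $F_0$ takes at most $2r+1$ values as $F_0$ grows. For each value there are at most $2^h(2rh+1)^{2h^2}$ simple tasks. Hence the scheme discards $k^{O(1)}$ tasks. The number of vertices that it directly asks to install is therefore at most some $\zeta=k^{O(1)}$, which can be computed in advance.

Installation maintains a collection of pairwise disjoint vertex sets called \emph{zones}, each with a center.

\begin{scheme}\label{ms:install}
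To install a vertex $v$ that lies in a zone, take a shortest path of allowed edges inside the zone from $v$ to the center. Add its edges to $F_0$ and its vertices to $W$.

To install a vertex $v$ that lies in no zone, consider the graph $(V(G),A)$ with all existing zones deleted. Take the smallest ball $P$ around $v$ in this graph such that the edges of this graph leaving $P$ have measure at most
\[
\delta\bigl(1/\zeta+\mu(A\cap E(G[P]))\bigr).
\]
Make $P$ a zone with center $v$, and add $v$ to $W$. Install the vertices given by Lemma~\ref{lem:net} for $P$ and $\eta=\delta/\zeta$. For every earlier zone adjacent to $P$ in $G$, install both ends of one edge between the two zones.
\end{scheme}

If Lemma~\ref{lem:net} reports that there is no small solution, the whole algorithm stops.

\begin{lemma}\label{lem:props}
At the end of Marking Scheme~\ref{ms:main}, there are at most $\zeta$ zones, $|F_0|\le k^{O(1)}\Lambda$, and the following hold.
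\begin{enumerate}[label=(P\arabic*)]
\item The set $W$ contains $S$, $V(F_0)$, every set $\partial$, and every $v$ with $\mu(v)\ge\delta$.
\item The zones cover $W$. For every zone $P$, the set $W\cap P$ lies in one $F_0$-witness set.
\item The allowed edges that leave some zone have total measure at most $2\delta$.
\item If $P$ is a zone, $\Delta$ is a range and $W\cap P\cap\Delta=\emptyset$, then $\mu(P\cap\Delta)<\delta/\zeta$.
\item Any two zones that are adjacent in $G$ are joined by an edge with both ends in $W$.
\item A simple task that has an $F_0$-completion has an $(F_0\cup F^*)$-completion for every $F^*\subseteq A$ with $|F^*|\le k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertices installed recursively by Marking Scheme~\ref{ms:install} already lie in zones. So there are at most $\zeta$ zones. Each time a ball fails the test, increasing its radius by one multiplies $1/\zeta+\mu(A\cap E(G[P]))$ by more than $1+\delta$. This quantity lies between $1/\zeta$ and $2$, so every zone has radius $O(\delta^{-1}\log(2\zeta))$. In total $k^{O(1)}\Lambda$ vertices are installed, which gives the bound on $|F_0|$.

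An allowed edge that leaves a zone is counted in the test for the earliest zone containing one of its ends. Summing over the zones gives (P3). A discarded task has no $F_0$-completion, so (P6) follows from the stopping rule. The other properties hold by construction.
\end{proof}

By (P1), every $F_0$-witness set is either contained in $W$ or is a single vertex outside $W$ of measure less than $\delta$.

For a collection $\cR$ of $O(1)$ ranges, let $C(\cR)$ consist of two kinds of allowed edges. The first are those that leave a zone. The second are those incident to a set $P\cap\Delta$, where $P$ is a zone, $\Delta\in\cR$ and $W\cap P\cap\Delta=\emptyset$. By (P3) and (P4), we have $\mu(C(\cR))=O(\delta)$.

\begin{lemma}\label{lem:protect}
Let $F^*\subseteq A\setminus C(\cR)$, and let $w\in W$ lie in the zone $P$. Then $[w]_{F^*}\subseteq P$ and $[w]_{F^*}\cap W\subseteq[w]_{F_0}$. Moreover, if $[w]_{F_0}$ is disjoint from $S$, or from a range $\Delta\in\cR$, then so is $[w]_{F^*}$.
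\end{lemma}
\begin{proof}
No edge of $F^*$ leaves $P$. Together with (P2), this gives the two inclusions. The assertion about $S$ follows because $S\subseteq W$. If $[w]_{F_0}$ avoids $\Delta$, then $W\cap P\cap\Delta=\emptyset$ by (P2). So no edge of $F^*$ is incident to $P\cap\Delta$. Since $w\notin\Delta$, the set $[w]_{F^*}$ avoids $\Delta$.
\end{proof}

\subsection{Persistence of Realizations}\label{sec:persist}

The next lemma says that a pattern that survives $F_0$ can be destroyed by $k$ contractions only if one of them lies in a set of small measure.

\begin{lemma}\label{lem:persist}
Given a pattern and an $F_0$-realization of it, one can compute in polynomial time a set $C\subseteq A$ with $\mu(C)=O(\delta)$ and the following property. For every $F^*\subseteq A\setminus C$ with $|F^*|\le k$, the pattern has an $F^*$-realization.
\end{lemma}
\begin{proof}
Let $(B_i)$ be the given realization. Replace each $B_i$ by $[B_i]_{F_0}$, and then remove $F_0$-witness sets from it for as long as the family remains a realization. By Lemma~\ref{lem:thin},
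\begin{equation}\label{eq:thin}
\text{every bag meets at most $h$ of the $F_0$-witness sets in $B_i$.}
\end{equation}

\smallskip\noindent\textbf{Special cells.}
Define $Z\subseteq M$ as follows. For each fence, include the fence itself if it is a mark, and otherwise include the marks adjacent to its cell. Then $|Z|\le2h^2$. From now on, narrow and wide refer to this $Z$.

An $F_0$-witness set in some $B_i$ is \emph{pinned} if it meets $\Omega_Z$. It avoids $S$, so it meets the bag of a node of $Z$. By~\eqref{eq:thin}, there are $O(1)$ pinned sets.

A cell is \emph{special} if it contains a fence, a leaf of some $R_i$, or a leaf of the subtree $R_i\cap T_Q$ for some pinned $Q\subseteq B_i$. Each of these subtrees has at most $h$ leaves, so there are $O(1)$ special cells. A link is \emph{ordinary} if it is a mark or the link of a cell that is not special.

A subtree that contains a fence and a node outside the special cells must contain a node of $Z$. Therefore
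\begin{equation}\label{eq:safe}
\parbox{0.82\textwidth}{a connected set that avoids $\Omega_Z$ and meets a bag of an ordinary link avoids every $D_i$.}
\end{equation}

For an ordinary link $L$, let $I_L$ be the set of colors $i$ such that $L\subseteq R_i$ and no pinned set in $B_i$ meets a bag of $L$. A subtree with no leaf in a given cell meets that cell either not at all or exactly in its link. Applying this to $R_i$ and to the subtrees $R_i\cap T_Q$, we obtain that
\begin{equation}\label{eq:cases}
\parbox{0.82\textwidth}{every $t\in R_i$ lies in a special cell, or in $T_Q$ for a pinned $Q\subseteq B_i$, or on an ordinary link $L$ with $i\in I_L$.}
\end{equation}

\smallskip\noindent\textbf{The set $C$.}
Let $J_i$ consist of the vertices of $B_i$ that lie in a pinned set or in a bag of a special cell. Put $J=\bigcup_iJ_i$. We claim that $\mu(J\setminus W)=O(\delta)$.

Each vertex of $J\setminus W$ is an $F_0$-witness set by itself, of measure less than $\delta$. Only $O(1)$ of these vertices are pinned. By~\eqref{eq:thin}, only $O(1)$ of them lie in the bag of a mark adjacent to a special cell. Every other such vertex $v$ has $T_v$ inside a special cell, and these vertices have measure at most $\delta$ per cell. This proves the claim.

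Let $\cR$ consist of the ranges given by (T4) for the fences. Define $C$ as the union of $C(\cR)$ and the set of allowed edges incident to $J\setminus W$. Then $\mu(C)=O(\delta)$. Fix $F^*\subseteq A\setminus C$ with $|F^*|\le k$.

\smallskip\noindent\textbf{Recoloring the narrow nodes.}
Let $L$ be an ordinary link with a narrow node. Write $U_L$ and $\partial_L$ for the sets of the frame $(Z,L)$. For $u\in U_L$, put $\varphi(u)=i$ if $u\in B_i$ and $i\in I_L$, and put $\varphi(u)=0$ otherwise.

For $i\in I_L$, the witness sets in $B_i$ that meet a bag of $L$ are not pinned, so they avoid $\Omega_Z$. It follows that $\varphi$ is an $F_0$-completion of the task given by $(Z,L)$, $I_L$ and $\varphi|_{\partial_L}$. This task is simple by~\eqref{eq:thin}. By (P6), it has an $(F_0\cup F^*)$-completion $\psi_L$. Define
\[
B_i'=J_i\cup\bigcup_L\psi_L^{-1}(i).
\]
By~\eqref{eq:cases}, the family $(B'_i)$ covers every pair $(i,t)$, except possibly when $t$ is a wide node of an ordinary link.

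We show that $(B'_i)$ is $F^*$-admissible. Call a vertex \emph{old for $i$} if it lies in $J_i$ or in some set $\partial_L\cap\psi_L^{-1}(i)$. Such a vertex belongs to $B_i$. By (P1) and the choice of $C$, it lies in $W$ or outside $V(F^*)$. Let $Q$ be an $F^*$-witness set that meets $\bigcup_iB_i'$. We must show that $Q$ meets only one set $B_i'$, and that it avoids the corresponding $D_i$.

\smallskip\noindent\emph{Case 1: For some $L$, the set $Q$ avoids $\partial_L$ and contains a vertex $u$ with $\psi_L(u)=i\ne0$.}
The $(F_0\cup F^*)$-witness set of $u$ avoids $\Omega_Z$. Hence $Q$ avoids $\Omega_Z$ and all pinned sets. By~\eqref{eq:safe}, $Q$ avoids $D_i$. By Observation~\ref{obs:link}, $T_Q$ lies inside the cell of $L$, which is not special. So $Q$ avoids $J$ and every $U_{L'}$ with $L'\ne L$. As $\psi_L$ is constant on $Q\cap U_L$, the set $Q$ meets only $B_i'$.

\smallskip\noindent\emph{Case 2: Otherwise.}
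Whenever $Q$ meets $B_i'$, it contains a vertex that is old for $i$. Indeed, if $Q$ contains a vertex $u$ with $\psi_L(u)=i$, then $Q$ meets $\partial_L$, and $\psi_L$ is constant on $Q\cap U_L$. If $|Q|=1$, the assertion follows from the admissibility of $(B_i)$. If $|Q|>1$, all old vertices in $Q$ lie in $W$. By Lemma~\ref{lem:protect}, they lie in a single $F_0$-witness set, so they are all old for the same $i$. That witness set avoids $D_i$. By the same lemma, so does $Q$.

\smallskip\noindent\textbf{Filling in the wide nodes.}
Consider the $F^*$-admissible families that cover every pair covered by $(B_i')$. Choose one that covers the most pairs and, subject to this, has the fewest vertices. By Lemma~\ref{lem:thin}, it has at most $h^2$ vertices in any bag.

Suppose that it does not cover some pair $(i,t)$. Then $t$ is a wide node of an ordinary link, so $|\beta(t)\setminus\Omega_Z|>2k+h^2$. Choose $v\in\beta(t)\setminus\Omega_Z$ that is neither in the family nor in $V(F^*)$. Then $[v]_{F^*}=\{v\}$, and $v\notin D_i$ by~\eqref{eq:safe}. Adding $v$ to the $i$th set gives an $F^*$-admissible family that covers more pairs, a contradiction. So the chosen family is an $F^*$-realization.
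\end{proof}

We apply this to the two kinds of obstruction.

\begin{lemma}\label{lem:round}
Suppose that one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $S=\emptyset$ and $G/F_0\notin\cF$.
\item We are given a hole of $G/F_0$ in which exactly one witness set meets $S$.
\end{enumerate}
Then one can compute in polynomial time a set $C\subseteq A$ with $\mu(C)\le1/(2k)$ that meets every small solution.
\end{lemma}
\begin{proof}
It suffices to obtain $\mu(C)=O(\delta)$, since we may then choose $\gamma$ large enough.

(a) The graph $G/F_0$ is chordal. By Proposition~\ref{prop:detect}, we can find in $G$ an $F_0$-closed model $(B_i)$ of some $H\in\cH$. Choose a node $t_i\in T_{B_i}$ for each $i$, and a node $t_{ij}\in T_{B_i}\cap T_{B_j}$ for each edge $ij$ of $H$. Let $R_i$ be the smallest subtree containing $t_i$ and the nodes $t_{ij}$. For each non-edge $ij$, take a separator node between $T_{B_i}$ and $T_{B_j}$ as in (T3), and put it in both $\Gamma_i$ and $\Gamma_j$. Then $(B_i)$ is an $F_0$-realization of this pattern. Let $C$ be given by Lemma~\ref{lem:persist}.

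Suppose that a small solution $F^*$ avoids $C$, and take the sets $B_i^*$ from Observation~\ref{obs:real}. If $ij\in E(H)$, then $B_i^*$ and $B_j^*$ both meet the clique $\beta(t_{ij})$, so they are adjacent. Otherwise $T_{B_i^*}$ and $T_{B_j^*}$ lie on different sides of a fence, so the two sets are anticomplete. Thus $G/F^*$ has $H$ as an induced minor, a contradiction.

(b) Let $Q_s$ be the witness set on the hole that meets $S$, and let $B_1$ and $Q_b$ be the next two witness sets along the hole. Let $B_2$ be the union of the remaining ones. The pairs $\{B_1,B_2\}$ and $\{Q_s,Q_b\}$ are anticomplete, and the other four pairs are adjacent.

For $i=1,2$, choose $y_i\in B_i$ with a neighbor in $Q_s$. Let $R_i$ be the path in $T$ from a node of $T_{y_i}$ to a node of $T_{B_i}\cap T_{Q_b}$. Let $\Gamma_1=\Gamma_2=\{f\}$, where $f$ separates $T_{B_1}$ from $T_{B_2}$ as in (T3). Then $(B_1,B_2)$ is an $F_0$-realization.

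Let $\cR$ contain the range given by (T4) for $f$. If $Q_b=\{b\}$ with $b\notin W$, put $N[b]$ in $\cR$ as well. Let $C$ consist of the set given by Lemma~\ref{lem:persist}, the set $C(\cR)$, and the allowed edges incident to $(\{y_1,y_2\}\cup Q_b)\setminus W$. The last vertex set has at most three vertices, so $\mu(C)=O(\delta)$.

Suppose that a small solution $F^*$ avoids $C$. Take $B_1^*,B_2^*$ from Observation~\ref{obs:real}, and put $\widehat B_i=B_i^*\cup[y_i]_{F^*}$. The set $[y_i]_{F^*}$ avoids $S\cup\beta(f)$. This follows from Lemma~\ref{lem:protect} if $y_i\in W$, and otherwise $[y_i]_{F^*}=\{y_i\}$. Hence $\widehat B_1$ and $\widehat B_2$ are connected and $F^*$-closed, and their subtrees lie on different sides of $f$. So they are anticomplete. By the choice of $y_i$ and $R_i$, neither of them is anticomplete to $Q_s$ or to $Q_b$.

The sets $[Q_s]_{F^*}$ and $[Q_b]_{F^*}$ are also anticomplete. To see this, note that $Q_s\subseteq W$ by (P1).
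\begin{itemize}
\item If $Q_b\subseteq W$, then by (P2) and (P5) every zone meeting $Q_s$ is anticomplete to every zone meeting $Q_b$. By Lemma~\ref{lem:protect}, the two closures lie within these zones.
\item Otherwise $[Q_b]_{F^*}=\{b\}$, and $[Q_s]_{F^*}$ avoids $N[b]$ by Lemma~\ref{lem:protect}.
\end{itemize}
The images of $[Q_s]_{F^*}$, $\widehat B_1$, $[Q_b]_{F^*}$ and $\widehat B_2$ in the chordal graph $G/F^*$ now contradict (T5).
\end{proof}

\subsection{Putting the Rounds Together}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Proposition~\ref{prop:holes} with $q=2k$. If it returns $2k+1$ disjoint holes, there is no small solution by Observation~\ref{obs:mono}. Otherwise we have a set $S$ of size $k^{O(1)}$ such that $G-S$ is chordal.

We proceed in phases, each of which finds a set $F_0\subseteq A$ with $k^{O(1)}\Lambda$ edges.
\begin{itemize}
\item If $S\ne\emptyset$, fix $s\in S$. Let $S'$ be the set of vertices of $G/F_0$, other than $[s]_{F_0}$, whose witness sets meet $S$. The goal is to make $(G/F_0)-S'$ chordal. We then continue with $G/F_0$, the images of the allowed edges, and $S'$. Note that $|S'|<|S|$.
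\item If $S=\emptyset$, the goal is $G/F_0\in\cF$, and this is the last phase.
\end{itemize}
By Observation~\ref{obs:mono}, the existence of a small solution is preserved from phase to phase. There are $k^{O(1)}$ phases. Lifting all contracted edges to allowed edges of the original graph gives a solution of the required size.

It remains to carry out a phase. If $F_0=\emptyset$ achieves the goal, we are done. If not, and $A=\emptyset$, there is no solution. Otherwise, give every allowed edge weight $1$. In each round, let $\mu$ be the normalized weights, and construct $F_0$ afresh by the marking schemes. If $F_0$ achieves the goal, the phase ends.

If it does not, then Lemma~\ref{lem:round} applies. For $S=\emptyset$ this is immediate. For $S\ne\emptyset$, every hole of $(G/F_0)-S'$ contains $[s]_{F_0}$, since deleting this vertex leaves an induced minor of $G-S$. We double the weights of the edges in the set $C$ given by the lemma, and start the next round.

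Suppose that $F^*$ is a small solution and that $\tau\ge1$ rounds have failed. The total weight is at most $|A|(1+1/(2k))^\tau$. Every failed round doubles the weight of an edge of $F^*$, so some edge has weight at least $2^{\tau/k}$. Thus
\[
2^{\tau/k}\le|A|e^{\tau/(2k)},
\]
which gives $\tau\le6k\ln|A|$. If more rounds fail, we report that there is no small solution.

All steps other than Lemma~\ref{lem:task} take polynomial time, and that lemma is used polynomially often. The condition $A=E(G)$ is preserved by contraction. This proves the claims about the running time.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:unit}]
For Theorem~\ref{thm:main}, let $A$ consist of the edges of cost at most $k$. A feasible set of cost at most $k$ is then a small solution. The set returned by Theorem~\ref{thm:alg} has cost at most $k\cdot k^{O(1)}\Lambda$.

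For Theorem~\ref{thm:unit}(i), return the empty set if $G\in\cF$. Otherwise, take $A=E(G)$ and try $k=1,\dots,|A|$ until a solution is returned. This happens for some $k\le\OPT$.
\end{proof}

\section{Lower Bounds on Approximability}\label{sec:hard}

We use the following gap form of \cite[Theorem~1.1]{GR26}, which is what its proof establishes.

\begin{proposition}[\cite{GR26}]\label{prop:sc}
Consider \textsc{Set Cover} instances with $m$ sets and $m^{O(1)}$ elements. Unless $\FPT=\textsf{W[1]}$, no algorithm that is \FPT\ in $k$ distinguishes those with a cover of size at most $k$ from those in which every cover has more than $\lfloor\log m/\log\log m\rfloor$ sets.
\end{proposition}

Let $(\mathcal U,\mathcal S)$ be such an instance. We may assume that every element belongs to some set.

\begin{lemma}\label{lem:hardw}
Suppose that $\cH$ contains no split graph. In polynomial time one can construct a graph $G$ with edge costs and the following properties. A cover of size $q$ gives a set $F$ of cost $q$ with $G/F\in\cF$. From any set $F$ of cost $q$ with $G/F$ chordal, one can compute a cover of size at most $q$.
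\end{lemma}
\begin{proof}
Make $\mathcal U$ a clique and add a vertex $x$. For every $Y\in\mathcal S$, add a vertex $t_Y$ adjacent to $x$ and to the elements of $Y$. Add two nonadjacent vertices $p,p'$, each adjacent to $x$ and to all of $\mathcal U$. The edges $xt_Y$ have cost $1$, and all other edges have cost $m$.

Contract the edges $xt_Y$ for the sets $Y$ in a cover. Then $\mathcal U$ and the witness set of $x$ form a clique, and the other vertices are independent. The resulting graph is split, so it belongs to $\cF$.

Conversely, let $G/F$ be chordal. If $F$ has cost at least $m$, return $\mathcal S$. Otherwise $F$ consists of edges $xt_Y$, and we return the corresponding sets. If an element $u$ were uncovered, then $[x]_F,p,u,p'$ would form a hole.
\end{proof}

\begin{lemma}\label{lem:hardu}
Suppose that there is no $H\in\cH$ whose vertices of degree at least three induce a split graph. In polynomial time one can construct a graph $G$ with the following properties. A cover of size $q$ gives a set $F$ of $q$ edges with $G/F\in\cF$. From any set $F$ with $G/F$ chordal, one can compute a cover of size at most $2|F|$.
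\end{lemma}
\begin{proof}
Take a clique on $\{x\}\cup\{t_Y:Y\in\mathcal S\}$. For every element $u$, add a vertex $c_u$ adjacent to the vertices $t_Y$ with $u\in Y$, and a vertex $a_u$ adjacent to $x$ and $c_u$.

Contract the edges $xt_Y$ for the sets $Y$ in a cover. The result is a split graph together with the vertices $a_u$, each of which has exactly two neighbors, and these neighbors are adjacent. This graph is chordal. Consider a model of a graph $H$ in it with as few vertices as possible. No $a_u$ lies in a set of the model with more than one vertex, since it could be removed from that set. So the sets that contain some $a_u$ represent vertices of degree at most two. The other sets form a model in a split graph. Hence the vertices of degree at least three in $H$ induce a split graph, and $H\notin\cH$. Thus the contracted graph belongs to $\cF$.

Conversely, let $G/F$ be chordal. Select every $Y$ with $t_Y\in V(F)$. For every $u$ with $a_u\in V(F)$ or $c_u\in V(F)$, also select one set containing $u$. This selects at most $2|F|$ sets. If $u$ were uncovered, then $V(F)$ would avoid $N[c_u]$. For any $Y\ni u$, the vertices $[x]_F,a_u,c_u,t_Y$ would then form a hole.
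\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:unit}]
Apply Lemma~\ref{lem:hardw} or Lemma~\ref{lem:hardu}, respectively. The graph has $n=m^{O(1)}$ vertices. If there is a cover of size at most $k$, then a $g(k)(\log n)^{1-\epsilon}$-\FPT-approximation algorithm yields a cover of size $O(kg(k)(\log m)^{1-\epsilon})$. This is less than $\lfloor\log m/\log\log m\rfloor$ once $m$ exceeds a computable function of $k$, and smaller instances can be solved by exhaustive search. We could therefore distinguish the two cases of Proposition~\ref{prop:sc} in \FPT\ time.
\end{proof}

\section{Conclusion}\label{sec:concl}

We determined which classes of chordal graphs with finitely many excluded induced minors admit an \FPT-approximation for weighted contraction with a ratio depending only on $k$. Assuming $\FPT\ne\textsf{W[1]}$, they are exactly the classes that omit a split graph. For all other such classes, the best ratio is $(\log n)^{1\pm o(1)}$. In particular, the constant-factor approximation for \textsc{Split Contraction} in~\cite{GJLST20} depends on the costs being uniform.

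Three questions remain. First, our ratio is a polynomial in $k$ whose degree depends on $\cH$. Can it be replaced by a constant whenever $\cH$ contains a split graph? Second, for unit costs, the classification is incomplete when $\cH$ contains no split graph but contains a graph whose vertices of degree at least three induce one. Is there a dichotomy in this range too? Third, which of the approximable problems can be solved exactly in \FPT\ time?

\end{document}
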